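\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\der}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\pagestyle{empty}

\begin{center}
{\bf {\large Quantized growth rates in $D = 1$ supergravity cosmology \\ with general scalar potentials}}
\vspace{5ex}

Claude. Autonomous unpublished manuscript
\end{center}
\vspace{7ex}

\noindent
{\small
{\bf Abstract}\\
We determine the large-volume behaviour of all normalizable solutions of the Dirac equation of flat FLRW
cosmology with local $D = 1$ supersymmetry, without expanding in the potential. The scalar manifold may be
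compact, or non-compact with a confining potential. We prove that the state space splits into de Sitter sectors,
one for each sign of the Hubble parameter $H$ at each positive local minimum of the potential, and a dust sector,
in which $3H^2a^3$ converges to an operator with discrete spectrum. Maxima and saddle points carry no states.
For smooth superpotentials the dust levels are exactly $\sum_a n_a m_a$, where the $m_a$ are the scalar masses;
there is no zero-point term. In the massive $O(3)$ and $O(2,1)$ $\sigma$-models the dust sector is the whole state
space, for all values of the couplings. Thus the late-time growth is quantized in the non-compact model as well
as in the compact one, and with the same levels.
}

\newpage

\pagestyle{plain}
\pagenumbering{arabic}

\section{Introduction}

Local world-line supersymmetry \cite{vh1995} replaces the Wheeler-DeWitt equation of a homogeneous and isotropic
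universe by a first-order equation for a spinor. Bogers and van Holten \cite{bvh} derived this equation for scalar
fields on a curved manifold, and solved it for the massless $O(3)$ and $O(2,1)$ $\sigma$-models. They found a
discrete spectrum of volume growth rates in the first case and a continuous one in the second. A mass term was
included to first order. The role of a cosmological constant was discussed subsequently in \cite{vh2017}; a related
spinor equation, with the scale factor as time variable, had been studied in \cite{kreienbuehl}.

The potential enters the Dirac equation multiplied by the volume $a^3$. However small the mass is, a finite order
of perturbation theory therefore cannot describe a large universe. Classically one expects that the fields settle
in a minimum of the potential, and that the universe approaches de Sitter space \cite{wald} or, if the minimum is
at zero energy, behaves as if filled with dust \cite{turner}. In the bosonic quantum theory a massive field at large
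scale factor is usually treated as an adiabatic oscillator with levels $(n + \frac{1}{2})m$
\cite{kiefer}, an approximation which can be refined order by order \cite{nst}. Such expansions do not decide
whether every state reaches the adiabatic regime, or whether part of the wave function stays on a maximum of the
potential forever.

In this paper we settle these questions for the Dirac equation of \cite{bvh}, for any number of fields and a general
class of potentials. We show that every normalizable state is a superposition of states of two types. In the first type
the Hubble parameter tends to $\pm \sqrt{V/3}$, evaluated at a positive local minimum of the potential $V$. In the
second type the comoving energy $3H^2a^3$ tends to an eigenvalue of an explicit oscillator-like operator. The precise
statement is given in sect.\ \ref{s.result}. To our knowledge no such classification was available for this equation.

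The closest mathematical work concerns Schr\"odinger operators with potentials homogeneous of degree zero. For these
Herbst \cite{herbst} proved that states concentrate in the critical directions of the potential, and Herbst and Skibsted
\cite{hs} that only minima occur; see also Hassell, Melrose and Vasy \cite{hmv}. We borrow from them the
decomposition into channels, and the idea that unstable channels conflict with the uncertainty principle. Their theorems
deal with scalar, time-independent hamiltonians and do not apply here. Our argument for the unstable channels is
different: it needs no normal form or non-resonance condition, and it allows manifolds of critical points, which
occur already in the $O(3)$ model. The dust sector, where the two branches of the Dirac spectrum touch, requires a
separate method.

In sect.\ \ref{s.evol} we write the Dirac equation as a unitary evolution in the volume, and in sect.\ \ref{s.bang} we
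take the limit of small volume. The dust sector is constructed in sect.\ \ref{s.dust}. Sect.\ \ref{s.semi} introduces
phase-space observables, which are used in sect.\ \ref{s.compl} to prove completeness and in sect.\ \ref{s.saddle} to
eliminate maxima and saddle points. The results are assembled in sect.\ \ref{s.result} and applied to the two
$\sigma$-models in sects.\ \ref{s.o3} and \ref{s.o21}. Sect.\ \ref{s.concl} contains our conclusions.

\section{Evolution in the volume \label{s.evol}}

Let the scalar fields take values in a connected $r$-dimensional spin manifold $\cM$ with metric $G_{ab}$. For a
spatially flat universe the supersymmetry constraint of \cite{bvh} reads
\be
\left( - i \gamma^0 \der_0 - i \gamma^a \nabla_a + v\, \alpha_i \bar{W}_i \right) \Psi = 0, \hspace{2em}
v = a^3 = e^{\sqrt{3/2}\, \xi^0}, \hspace{2em} V = \frac{1}{2}\, \bar{W}_i^2.
\label{dirac}
\ee
Here $\bar{W}_i$, $i = 1, ..., s$, are real functions on $\cM$. The matrices $\gamma^0$, $\gamma^a$, $\alpha_i$
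anti-commute; $\gamma^0$ is anti-hermitean with square $-1$, and the others are hermitean with square $+1$. Hence
$\Gamma^a = - \gamma^0 \gamma^a$ and $\beta_i = - \gamma^0 \alpha_i$ are hermitean generators of a euclidean Clifford
algebra. From now on we measure all lengths on $\cM$ with the metric $\frac{3}{2} G_{ab}$, and define
\be
D = - i \Gamma^a \nabla_a, \hspace{2em} w_i = \sqrt{\tfrac{2}{3}}\, \bar{W}_i, \hspace{2em} W = \beta_i w_i,
\hspace{2em} V = \tfrac{3}{4}\, |w|^2.
\ee
Multiplication of (\ref{dirac}) by $\gamma^0$ gives
\be
i \der_v \Psi = h(v) \Psi, \hspace{2em} h = P + W, \hspace{2em} P = \frac{D}{v}.
\label{evol}
\ee
The state space $\cH$ is the space of spinors on $\cM$ with norm $\| \Psi \|^2 = \int_{\cM} \Psi^{\dagger} \Psi$.
This is the conserved charge of the Dirac current; it is positive, unlike the scalar product with $\bar{\Psi}$ used
in \cite{bvh}. The momentum $-i \der_0$ corresponds classically to $- \sqrt{6}\, v H$, so that the Hubble operator is
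\be
H = \tfrac{1}{2}\, h.
\ee
Its square gives the Friedmann equation, with a fermionic correction:
\be
h^2 = P^2 + |w|^2 + \frac{B}{v}, \hspace{2em} B = DW + WD = - i \Gamma^a \beta_i\, \der_a w_i.
\label{fried}
\ee

Let $Z$ be the set of zeros of $w$, and $\cM' = \cM \setminus Z$. We make three assumptions. Throughout the paper
$C$ and $c$ denote positive constants independent of $v$.
\begin{itemize}
\item[(A)] $\cM$ is complete. The map $w$ is locally Lipschitz, smooth on $\cM'$, and $|dw| \leq C(1 + |w|)$.
The sets $\{ |w| \leq L \}$ are compact.
\item[(B)] $Z$ is finite or empty. In normal co-ordinates $x$ around each $z \in Z$ one has $|w| \geq c |x|$ and
$x \cdot \der w - w = O(|x|^2)$.
\item[(C)] The critical points of $V$ in $\cM'$ form disjoint compact connected submanifolds $\cC$, finitely many of
which meet any compact set. The Hessian of $V$ is non-degenerate in the directions normal to each $\cC$.
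\end{itemize}
Isolated critical points are included in (C). For compact $\cM$ any smooth $V \geq 0$ which satisfies (C) and has
non-degenerate zeros is admissible: take $s = 1$ and $|w| = \sqrt{4V/3}$. It is to cover this choice, made in
\cite{bvh}, that we do not require $w$ to be smooth on $Z$.

On a complete manifold a Dirac operator with a smooth hermitean potential is essentially self-adjoint on compactly
supported smooth spinors \cite{chernoff}. The same holds for $h$, as $W$ differs from a smooth potential by a bounded one.
From (\ref{fried}) and $|B| \leq C(1 + |w|)$ we get
\be
\| P \Psi \|^2 + \tfrac{1}{2}\, \| w \Psi \|^2 \leq \| h \Psi \|^2 + \frac{C}{v}\, \| \Psi \|^2, \hspace{2em} v \geq 1,
\label{basic}
\ee
and a similar bound on every compact interval of $v > 0$. Therefore all $h(v)$ have the same domain $\cD$, on which
$\| D \Psi \| + \| w \Psi \|$ is finite. On compact subsets of $\cM$ the norm of $\nabla \Psi$ is bounded by
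$C(\| D \Psi \| + \| \Psi \|)$, by ellipticity. Together with (A) and Rellich's theorem this shows that $h(v)$ has
compact resolvent.

Since the domain is constant and $h$ depends smoothly on $v$, eq.\ (\ref{evol}) has a unitary propagator $U(v,v')$
preserving $\cD$ \cite[Theorem X.70]{rs}. We write $U = U(v,1)$ and $\Psi(v) = U \Psi$. It is convenient to use
$t = \ln v$ as evolution parameter, and to define
\be
\dot{O} = \der_t O + i v\, [h, O], \hspace{2em} \frac{d}{dt}\, U^{\dagger} O U = U^{\dagger} \dot{O} U.
\ee
Commutators of unbounded operators are understood as quadratic forms on $\cD$.

\section{The initial singularity \label{s.bang}}

In this section only we assume in addition that
\be
|w| \leq C e^{\sigma d}, \hspace{2em} 0 \leq \sigma < 1,
\label{growth}
\ee
where $d$ is the distance to a fixed point of $\cM$. For compact $\cM$ this is automatic. The equation
$i \der_t \Psi = (D + e^t W) \Psi$ has unit propagation speed. If $\Psi$ is smooth and compactly supported at $t = 0$,
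then for $t \leq 0$
\be
\left\| \der_t \left( e^{iDt} \Psi(v) \right) \right\| = e^t\, \| W \Psi(v) \| \leq C e^{(1 - \sigma) t}.
\ee
The same estimate holds for the derivative of $U^{\dagger} e^{-iDt} \Psi$. Thus $e^{iDt} U$ and its inverse both
converge strongly, and
\be
\Omega = \lim_{t \rightarrow - \infty} e^{iDt}\, U
\ee
is unitary. For smooth compactly supported $f$ we also have
$(vh - i) e^{-iDt} f = e^{-iDt} (D - i) f + o(1)$, and the vectors $(D - i) f$ are dense. It follows that
$U^{\dagger} (vh - i)^{-1} U \rightarrow \Omega^{\dagger} (D - i)^{-1} \Omega$ strongly. The rate of change of the volume
in cosmological time is $3vH$, so
\be
3 v H \;\longrightarrow\; \tfrac{3}{2}\, \Omega^{\dagger} D\, \Omega, \hspace{2em} v \rightarrow 0.
\label{early}
\ee
The massless solutions of \cite{bvh} therefore label the initial states of the theory with a potential. For compact
$\cM$, iteration of the equation for $e^{iDt} \Psi(v)$ from $t = - \infty$ gives a series whose $n$-th term is bounded by
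$(v \sup |w|)^n/n!$. It converges for every $v$, but this gives no information as $v \rightarrow \infty$.

\section{Dust universes \label{s.dust}}

The comoving energy is $3 H^2 v = \frac{3}{4} K^2$, where
\be
K = \sqrt{v}\, h = v^{-1/2} D + v^{1/2}\, W, \hspace{2em}
\der_t K = - \tfrac{1}{2}\, \tilde{K}, \hspace{2em} \tilde{K} = v^{-1/2} D - v^{1/2}\, W.
\ee
With $\| \Psi \|_K^2 = \| K \Psi \|^2 + \| \Psi \|^2$, the inequality (\ref{basic}) gives
\be
\| D \Psi \| \leq C v^{1/2}\, \| \Psi \|_K, \hspace{2em} \| w \Psi \| \leq C v^{-1/2}\, \| \Psi \|_K.
\label{kbound}
\ee
Let $R = (K - i)^{-1}$. Then $\tilde{K} R$ and $R \tilde{K}$ are bounded uniformly in $v \geq 1$, and
\be
\dot{R} = \der_t R = \tfrac{1}{2}\, R \tilde{K} R.
\label{rdot}
\ee
This derivative is of order one. We show that it is nevertheless a total derivative up to a small error. Writing it as
a commutator for this purpose is the device of the adiabatic theorem \cite{kato}; here the commutator is supplied by the
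virial theorem, and no spectral gap is used.

Choose a smooth vector field $Y$ of compact support, equal to $x \cdot \der$ near each point of $Z$, and put
$A = \nabla_Y$. Then
\be
[A, W] - W = \beta_i \left( Y \cdot \der w_i - w_i \right), \hspace{2em}
[A, D] + D = i \Gamma^a \left( \nabla_a Y^b - \delta_a^b \right) \nabla_b + \rho,
\label{comm}
\ee
where $\rho$ is a bounded curvature term. Outside any neighbourhood of $Z$ we have $|w| \geq c$. By (B) the first
expression in (\ref{comm}) is therefore bounded by $C |w|^2$ on all of $\cM$. In the second one the coefficient of
$\nabla_b$ vanishes on $Z$ and is bounded by $C|w|$, and outside the support of $Y$ the expression equals $D$. Hence
$[K, A] = \tilde{K} + \cE$, with
\be
\begin{aligned}
|\la \Phi, \cE \Psi \ra| & \leq C v^{1/2}\, \| w \Phi \|\, \| w \Psi \|
 + C v^{-1/2} \Big( \| w \Phi \| \left( \| D \Psi \| + \| \Psi \| \right) + \| \Phi \|\, \| \Psi \| \Big) \\
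 & \leq C v^{-1/2}\, \| \Phi \|_K \| \Psi \|_K.
\end{aligned}
\ee
Similarly $|Y| \leq C |w|$ implies $|\la \Phi, A \Psi \ra| \leq C \| \Phi \|_K \| \Psi \|_K$. In operator norm these
estimates say that
\be
R\, \cE R = O(v^{-1/2}), \hspace{2em} S \equiv R A R = O(1).
\ee
Moreover $\der_t S = \frac{1}{2} (R \tilde{K} S + S \tilde{K} R) = O(1)$. Now $R [K, A] R = AR - RA = [K, S]$, and
$v h = v^{1/2} K$. Thus
\be
\dot{R} = \tfrac{1}{2}\, [K, S] + O(v^{-1/2}), \hspace{2em}
\left( v^{-1/2} S \right)^{\displaystyle \cdot} = i\, [K, S] + O(v^{-1/2}).
\ee
The commutators cancel in the derivative of $R + \frac{i}{2} v^{-1/2} S$, and the remainder is integrable in $t$.
Consequently there is an operator $R_{\infty}$ such that
\be
\left\| U^{\dagger} R(v)\, U - R_{\infty} \right\| \leq C v^{-1/2}.
\label{rate}
\ee
As a norm limit, $R_{\infty}$ is compact and normal, and its non-zero eigenvalues have the form $(k - i)^{-1}$ with $k$
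real. We define the dust sector to be $\cH_0 = (\ker R_{\infty})^{\perp}$. On this subspace
$R_{\infty} = (K_{\infty} - i)^{-1}$, with $K_{\infty}$ self-adjoint and of discrete spectrum. By (\ref{rate}) its
eigenvalues, with multiplicities, are the finite limits of the eigenvalues of $K(v)$.

These limits follow from the harmonic approximation \cite{witten,simon}; we give the argument because $w$ need not be
smooth. By (B) the limit $w_z(y) = \lim_{\epsilon \downarrow 0} w(\epsilon y)/\epsilon$ exists locally uniformly at each
$z \in Z$. It is Lipschitz, homogeneous of degree one, and satisfies $|w_z| \geq c|y|$. As in sect.\ \ref{s.evol},
\be
K_z = - i \Gamma^a \frac{\der}{\der y^a} + \beta \cdot w_z(y)
\label{model}
\ee
is an essentially self-adjoint operator on ${\mathbb R}^r$ with compact resolvent. In the variables $y = \sqrt{v}\, x$,
and in a spin frame which is parallel along rays, the coefficients of $K(v)$ converge locally uniformly to those of $K_z$.
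Compactly supported approximate eigenvectors of $K_z$ thus give approximate eigenvectors of $K(v)$. Hence each eigenvalue
of $\oplus_z K_z$ is approached by at least as many eigenvalues of $K(v)$ as its multiplicity.

Conversely, take normalized eigenvectors of $K(v)$ whose eigenvalues tend to $k$. By (\ref{kbound}) their norm outside
the balls $|y| \leq L$ is at most $C/L$ for large $v$, and inside these balls their $y$-derivatives are bounded in $L^2$.
A subsequence converges in norm to an eigenvector of $\oplus_z K_z$ with eigenvalue $k$, and orthonormal families remain
orthonormal. Therefore
\be
K_{\infty} \simeq \bigoplus_{z \in Z} K_z
\label{equiv}
\ee
in the sense of unitary equivalence.

If $w$ is smooth at $z$, then $w_z$ is linear and injective. After orthogonal transformations of $y^a$ and $\beta_i$ we
have $\beta \cdot w_z = \sum_a \omega_a y^a \beta_a$, with $\omega_a > 0$, and
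\be
K_z^2 = \sum_{a=1}^r \left( - \der_a^2 + \omega_a^2 (y^a)^2 + \omega_a \varepsilon_a \right), \hspace{2em}
\varepsilon_a = - i \Gamma^a \beta_a \hspace{1em} (\mbox{no sum}).
\ee
The $\varepsilon_a$ commute and square to one. Multiplication by $\Gamma^a$ reverses the sign of $\varepsilon_a$ only, so
all sign patterns occur equally often. The $a$-th term has eigenvalues $2 n_a \omega_a$, $n_a = 0, 1, 2, ...$; the lowest
requires $\varepsilon_a = -1$, and the others occur for both signs. The physical masses, whose squares are the eigenvalues of
the Hessian of $V$ with respect to $G_{ab}$, are $m_a = \frac{3}{2}\, \omega_a$. As a result the levels of
$\frac{3}{4} K_z^2$ are
\be
M = \sum_{a=1}^r n_a m_a.
\label{levels}
\ee
For spinors with $d_S$ components, the set of occupation numbers $(n_a)$ has multiplicity $2^{\,q - r} d_S$, where $q$ is
the number of non-zero $n_a$.

\section{Semi-classical observables \label{s.semi}}

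Away from $Z$ the inverse volume acts as Planck's constant; we write $\hbar = 1/v$. On the phase space $T^*\cM'$, with
co-ordinates $(x,p)$, the operator $h$ has principal symbol $h_0 = \Gamma \cdot p + W$. Its eigenvalues and spectral
projections are
\be
\pm E = \pm \sqrt{p^2 + |w|^2}, \hspace{2em} \Pi_{\pm} = \frac{1}{2} \left( 1 \pm \frac{h_0}{E} \right).
\ee
The two signs describe the expanding and contracting branches. The associated classical vector fields are
\be
X_{\pm} = \pm \{ E, \cdot\, \} - p \cdot \der_p, \hspace{2em} X_{\pm} E = - \frac{p^2}{E},
\ee
with $\{ E, f \} = \der_p E \cdot \der_x f - \der_x E \cdot \der_p f$. The second term in $X_{\pm}$ is the Hubble friction.
The flow $\varphi_t$ of $X = X_+$ is given by
\be
\frac{dx}{dt} = \frac{p}{E}, \hspace{2em} \frac{\nabla p}{dt} = - p - \frac{2 \nabla V}{3E}.
\label{flow}
\ee
Its rest points are the critical manifolds $\cC$, placed at $p = 0$. The flow of $X_-$ is obtained by $p \rightarrow -p$.
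We give all arguments for the upper sign; they apply to the lower sign in the same way.

For a smooth compactly supported matrix symbol $f$ on $T^*\cM'$, let $\Op(f)$ be the operator
$f(x, -i \hbar \der)$, defined with a fixed atlas and partition of unity. We use the standard rules of the semi-classical
calculus \cite{zworski}. Products and adjoints agree with those of the symbols up to $O(\hbar)$ in norm, and the remainders
may be multiplied by powers of $h$. We also use the sharp G{\aa}rding inequality for systems
\cite[sect.\ 18.6]{hormander}: if $f \geq 0$ then $\mathrm{Re}\, \Op(f) \geq - C \hbar$. It implies
$\| \Op(f) \| \leq \sup \| f \| + O(\hbar)$.

We need observables which follow a single branch up to an error integrable in $t$. They are obtained by a first-order
correction of the type used in adiabatic perturbation theory \cite{teufel}. Note that
$\der_t \Op(f) = - \Op(p \cdot \der_p f)$ and $\der_t h = - P$. For scalar $f$ the Heisenberg derivative of $\Op(f)$ is
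therefore $\Op(\mu_f) + O(\hbar)$, where in a local frame
\be
\mu_f = \{ h_0, f \} - p \cdot \der_p f + i\, [h_0, f'].
\ee
Here $f'$ is the subleading symbol of $\Op(f)$. The commutator has no diagonal blocks, and
$\Pi_{\pm} (\der h_0) \Pi_{\pm} = \pm (\der E) \Pi_{\pm}$. Hence $\Pi_{\pm} \mu_f \Pi_{\pm} = (X_{\pm} f) \Pi_{\pm}$.

Now consider $\Op(f/2) + \Op(f/2E)\, h$, which has principal symbol $f \Pi_+$. Its Heisenberg derivative has principal symbol
\be
\mu = \mu_{f/2} + \mu_{f/2E}\, h_0 - \frac{f}{2E}\, \Gamma \cdot p.
\ee
Because $\Pi_{\pm} (\Gamma \cdot p) \Pi_{\pm} = \pm (p^2/E) \Pi_{\pm}$, the diagonal blocks of $\mu$ are
\be
X_{\pm} \frac{f}{2} \pm E X_{\pm} \frac{f}{2E} \pm \frac{f}{2E}\, X_{\pm} E = X_{\pm} \left( \frac{f}{2} \pm \frac{f}{2} \right).
\ee
The off-diagonal part $\mu^{od}$ anti-commutes with $h_0$. It is cancelled by adding the operator $\hbar\, \Op(f_1)$ with
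$f_1 = i h_0 \mu^{od}/2E^2$, since $i [h_0, f_1] = - \mu^{od}$. For real $f$ we denote the hermitean part of the corrected
operator by $\hat{f}$. It depends linearly on $f$, and
\be
\hat{f} = \Op(f \Pi_+) + O(\hbar), \hspace{2em} \hat{f}\, \hat{g} = \widehat{fg} + O(\hbar), \hspace{2em}
\dot{\hat{f}} = \widehat{Xf} + O(\hbar).
\label{hat}
\ee
The estimates are uniform for bounded families of symbols supported in a fixed compact set. Applying the last one to the
time-dependent symbol $f \circ \varphi_{\tau - t}$, $0 \leq t \leq \tau$, we obtain Egorov's formula: for fixed $\tau$ and
$v' = e^{\tau} v$,
\be
U(v, v')\, \hat{f}(v')\, U(v', v) = \widehat{f \circ \varphi_{\tau}}\,(v) + O(\hbar).
\label{egorov}
\ee
We use it only for $f$ supported so close to some $\cC$ that the relevant orbits stay in a compact part of $T^*\cM'$.

\section{Completeness \label{s.compl}}

The classical fact that $H^2$ decreases has a quantum counterpart. For $L \geq 1$ let $F_L = (1 + h^2/L^2)^{-1}$, and
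$F = F_1$. Then
\be
\dot{F}_L = L^{-2} F_L (hP + Ph) F_L = L^{-2} F_L \left( 2 P^2 + \hbar B \right) F_L
 \geq 2 L^{-2} F_L P^2 F_L - \frac{C \hbar}{L},
\ee
where we used $\| w F_L \| \leq CL$, a consequence of (\ref{basic}). Integration over $t \geq 0$ gives two results:
\be
\int_0^{\infty} dt\, \| P F \Psi(v) \|^2 \leq C \| \Psi \|^2, \hspace{2em}
\lim_{L \rightarrow \infty}\, \inf_{v \geq 1}\, \la \Psi(v), F_L \Psi(v) \ra = \| \Psi \|^2.
\label{mono}
\ee
The second one says that no probability escapes to infinite values of $h$.

Next let $b$ be a real compactly supported symbol whose support contains no rest point. Choose a cut-off $\eta$, equal to
one on the support of $b$ and independent of $p$ near $p = 0$, and a cut-off $\zeta$, equal to one on the support of $\eta$.
Put $f = - \eta^2\, p \cdot \nabla V$. From (\ref{flow}) and $X \eta = O(|p|)$ we find
\be
X f = \frac{2 \eta^2}{3E}\, |\nabla V|^2 + \eta^2\, p \cdot \nabla V + O(p^2 \zeta^2)
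 \geq c\, \eta^2 |\nabla V|^2 - C p^2 \zeta^2.
\ee
As $|\nabla V|^2 + p^2 > 0$ on the support of $b$, it follows that $b^2 \leq C Xf + C' p^2 \zeta^2$. Furthermore
$P\, \Op(\zeta) = \Op(\zeta(1 + E^2))\, P F + O(\hbar)$. The G{\aa}rding inequality then yields
\be
\| \hat{b} \Psi(v) \|^2 \leq C \frac{d}{dt} \la \Psi(v), \hat{f}\, \Psi(v) \ra + C'' \| P F \Psi(v) \|^2
 + C'' \hbar\, \| \Psi \|^2,
\ee
and by (\ref{mono})
\be
\int_0^{\infty} dt\, \| \hat{b} \Psi(v) \|^2 \leq C \| \Psi \|^2.
\label{smooth}
\ee

Suppose that $\chi$ is a compactly supported symbol which is locally constant near the rest points. Then
$X \chi = b\, (X\chi)\, b$ for some $b$ of the above type, and (\ref{hat}) gives
\be
\left| \frac{d}{dt} \la \Phi(v), \hat{\chi} \Psi(v) \ra \right| \leq C\, \| \hat{b} \Phi(v) \|\, \| \hat{b} \Psi(v) \|
 + C \hbar\, \| \Phi \|\, \| \Psi \|.
\ee
Integrating, applying the Schwarz inequality with (\ref{smooth}) and taking the supremum over unit vectors $\Phi$, we see
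that $U^{\dagger} \hat{\chi} U$ converges strongly. If $\chi$ vanishes near all rest points the limit is zero, again by
(\ref{smooth}). Call $\chi$ a cut-off for $\cC$ if $0 \leq \chi \leq 1$, $\chi = 1$ near $\cC$, and its support contains
no other rest points. The limit
\be
\cP_{\cC}^+ = \lim_{v \rightarrow \infty} U^{\dagger} \hat{\chi}\, U
\ee
is independent of the choice of cut-off. Since $\chi^2$ is a cut-off as well, it is an orthogonal projection. We define
$\cP_{\cC}^-$ likewise, and denote the ranges by $\cH_{\cC}^{\pm}$. These subspaces are mutually orthogonal, because the
products of the corresponding symbols can be taken to vanish.

Let $E_{\cC}$ be the value of $|w|$ on $\cC$. As $(h - E_{\cC}) \hat{\chi}$ has principal symbol $(E - E_{\cC}) \chi \Pi_+$
and the support of $\chi$ may be shrunk at will, the probability distribution of $h$ in a state of $\cH_{\cC}^{\pm}$ tends
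to a point mass at $\pm E_{\cC}$. In a state of $\cH_0$ it tends to a point mass at zero, by (\ref{rate}). Thus $\cH_0$ is
orthogonal to all $\cH_{\cC}^{\pm}$.

It remains to show that nothing has been missed. Let $\Psi$ be orthogonal to all $\cH_{\cC}^{\pm}$. Any compactly supported
scalar symbol $f$ satisfies $f = f \chi$ for some $\chi$ which is locally constant near the rest points. Adding the two
branches we get $\Op(f) \Psi(v) \rightarrow 0$, and therefore also
\be
\Op(f) F \Psi(v) = \Op\!\left( \frac{f}{1 + E^2} \right) \Psi(v) + O(\hbar) \rightarrow 0.
\ee
By (\ref{basic}) the vector $w F \Psi(v)$ is bounded, and so is $\hbar \nabla F \Psi(v)$ on compact sets. The regions
$|w| > L$ and, locally, $|p| > L$ thus carry at most $C/L$ of the norm of $F \Psi(v)$. It follows that for every
$\delta > 0$ the norm of $F \Psi(v)$ in the region $|w| > \delta$ tends to zero.

By (\ref{mono}) there is a sequence $v_n \rightarrow \infty$ along which $P F \Psi(v_n) \rightarrow 0$. The operator
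$(h - i)^{-1} W$ is uniformly bounded, and its restriction to the region $|w| \leq \delta$ has norm at most $\delta$. Hence
\be
(h - i)^{-1} h F \Psi(v_n) = (h - i)^{-1} (P + W) F \Psi(v_n) \rightarrow 0.
\ee
Combined with the second relation (\ref{mono}), this shows that the spectral projections of $h$ satisfy
\be
\| 1_{|h| \leq \delta}\, \Psi(v_n) \| \rightarrow \| \Psi \| \hspace{2em} \mbox{for every } \delta > 0.
\label{conc}
\ee
Now suppose that $\Psi$ is also orthogonal to $\cH_0$, i.e.\ $R_{\infty} \Psi = 0$. At this point the precise power of $v$
in (\ref{rate}) is essential:
\be
\| 1_{|h| \leq \delta}\, \Psi(v) \| \leq \sqrt{1 + v \delta^2}\; \| R \Psi(v) \| \leq C \left( \delta + v^{-1/2} \right) \| \Psi \|.
\ee
For $\delta < 1/C$ this is compatible with (\ref{conc}) only if $\Psi = 0$. We conclude that
\be
\cH = \cH_0 \oplus \bigoplus_{\cC} \left( \cH_{\cC}^+ \oplus \cH_{\cC}^- \right).
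\label{decomp}
\ee

\section{Minima, maxima and saddle points \label{s.saddle}}

If $\cC$ is a local minimum of $V$, the component of $\{ E < E_{\cC} + \delta \}$ containing $\cC$ is a small neighbourhood of
$\cC$. On it we can take the cut-off $\chi$ to be a decreasing function of $E$. Then $X \chi \geq 0$, so
$\dot{\hat{\chi}} \geq - C \hbar$ and
\be
\cP_{\cC}^+ \geq U^{\dagger} \hat{\chi}(v)\, U - \frac{C}{v}.
\ee
Coherent states centred at distinct points of the interior of $\{ \chi = 1 \}$, and polarized in the range of $\Pi_+$, are
asymptotically orthonormal approximate eigenvectors of $\hat{\chi}$ with eigenvalue one. There are arbitrarily many of them,
so $\cH_{\cC}^+$ has infinite dimension.

In the rest of this section $\cC$ is not a local minimum. We assume that $\cH_{\cC}^+$ contains a unit vector $\Psi$, and derive
a contradiction. The plan is to show that $\Psi(v)$ overlaps with states lying within a distance $O(\hbar)$ of the stable
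manifold of $\cC$, and that such states cannot concentrate on $\cC$.

First consider the classical flow. An eigenvalue $\kappa$ of the Hessian of $\frac{2}{3} V$ at a point of $\cC$ contributes to
the linearization of (\ref{flow}) two exponents, the roots of
\be
\lambda^2 + \lambda + \kappa/E_{\cC}^2 = 0.
\ee
For directions tangent to $\cC$ they are $0$ and $-1$. For $\kappa > 0$ both have negative real part, and for $\kappa < 0$ one is
positive and one negative. By (C), $\cC$ is a compact, normally hyperbolic manifold of rest points. The stable manifold theorem
\cite{hps} provides a locally invariant submanifold $\Sigma \supset \cC$, whose tangent space along $\cC$ is spanned by the
generalized eigenvectors with $\mathrm{Re}\, \lambda \leq 0$. It is smooth, since the flow on $\cC$ is trivial and normal
hyperbolicity holds to all orders. Its codimension $l$ is at least one.

Choose finitely many real functions $u = (u_1, ..., u_N)$ which vanish on $\Sigma$ near $\cC$, and whose differentials span the
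conormal space of $\Sigma$ at every point of $\cC$. We claim that for sufficiently large $\tau$ there is a smooth real matrix $J$
such that near $\cC$
\be
u = J\, (u \circ \varphi_{\tau}), \hspace{2em} \| J \| \leq \tfrac{1}{4}.
\label{contr}
\ee
Indeed, cover $\cC$ by finitely many compact pieces, on each of which a subset $u_I$ of $l$ of the functions has independent
differentials. The functions $u_I \circ \varphi_{\tau}$ are local defining functions of $\Sigma$, so by Taylor's formula
$u = J_I\, (u_I \circ \varphi_{\tau})$. On $\cC$ we have $J_I = du\, (d\varphi_{\tau})^{-1} (du_I)^{-1}$, all maps being taken on
the quotient by the tangent space of $\Sigma$. There $d\varphi_{\tau}$ is expanding, so $\| J_I \| \leq C e^{-c\tau}$. A partition of
unity now gives (\ref{contr}).

We fix $\tau$, and cut $u$ off outside a small neighbourhood of $\cC$. We then choose a cut-off $\chi$ for $\cC$ with
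$\sqrt{1 - \chi}$ smooth, and with support so small that (\ref{contr}) holds on it. Let $\tilde{\chi}$ be a second cut-off for $\cC$,
equal to one on the support of $\chi \circ \varphi_{\tau}$. The symbol $b = \tilde{\chi} \sqrt{1 - \chi}$ satisfies (\ref{smooth}).

Next we propagate $\Psi$ backwards, inserting the cut-off at each step. Products of this kind are familiar from the theory of open
quantum systems \cite{nz}. Let $v_k = e^{k \tau} v_0$, $\hbar_k = 1/v_k$ and $\Psi_k = \Psi(v_k)$. For given $n$ define
\be
\Theta_n = \Psi_n, \hspace{2em} \Phi_k = \hat{\chi}\, \Theta_k, \hspace{2em} \Theta_{k-1} = U(v_{k-1}, v_k)\, \Phi_k,
\ee
where an operator acting on a vector with index $k$ is evaluated at $v_k$. Since $\| \hat{\chi} \| \leq 1 + C \hbar_k$ and
$\sum_k \hbar_k \leq C \hbar_0$, all these vectors have norm at most 2 if $v_0$ is large. The constants below do not depend on $n$ or
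$v_0$.

By (\ref{hat}) and (\ref{contr}), $\hat{u} \hat{\chi} = \widehat{\chi J}\; \widehat{u \circ \varphi_{\tau}} + O(\hbar)$, and the first
factor has norm less than $\frac{1}{2}$ for small $\hbar$. With (\ref{egorov}) this gives
$\| \hat{u} \Phi_k \| \leq \frac{1}{2} \| \hat{u} \Phi_{k+1} \| + C \hbar_k$. Therefore
\be
\| \hat{u} \Phi_0 \| \leq C \left( \hbar_0 + 2^{-n} \right).
\label{thin}
\ee
To estimate the overlap of $\Phi_0$ with $\Psi_0$, observe that for $k < n$ eq.\ (\ref{egorov}) gives
$\Theta_k = \widehat{\chi \circ \varphi_{\tau}}\; U(v_k, v_{k+1}) \Theta_{k+1} + O(\hbar_k)$. On the support of
$\chi \circ \varphi_{\tau}$ we have $1 - \chi = b^2$. Hence
\be
(1 - \hat{\chi})\, \Theta_k = \hat{b}^2\, \Theta_k + O(\hbar_k).
\ee
Together with $\hat{\chi} - \hat{\chi}^2 \geq - C \hbar$ this implies
\be
\begin{aligned}
\| \Phi_{k+1} \|^2 - \| \Phi_k \|^2 & = \la \Theta_k, (1 - \hat{\chi}^2) \Theta_k \ra \geq \| \hat{b} \Theta_k \|^2 - C \hbar_k, \\[1ex]
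\la \Psi_{k+1}, \Phi_{k+1} \ra - \la \Psi_k, \Phi_k \ra & = \la \Psi_k, (1 - \hat{\chi}) \Theta_k \ra
 = \la \hat{b} \Psi_k, \hat{b} \Theta_k \ra + O(\hbar_k).
\end{aligned}
\ee
Summing the first line we get $\sum_{k < n} \| \hat{b} \Theta_k \|^2 \leq C$. Summing the second line then gives
\be
\left| \la \Psi_n, \hat{\chi} \Psi_n \ra - \la \Psi_0, \Phi_0 \ra \right|
 \leq C \Big( \sum_{k \geq 0} \| \hat{b} \Psi_k \|^2 \Big)^{1/2} + C \hbar_0.
\label{overlap}
\ee
The integral of the last sum over $T \leq \ln v_0 \leq T + \tau$ is the part $t \geq T$ of the convergent integral (\ref{smooth}). The
right-hand side of (\ref{overlap}) thus tends to zero along some sequence $v_0 \rightarrow \infty$. For each $v_0$ in this sequence
choose $n$ with $2^{-n} \leq \hbar_0$. Since $\la \Psi_n, \hat{\chi} \Psi_n \ra \rightarrow 1$, we have found a sequence of volumes
$v \rightarrow \infty$ and vectors $\Phi$ with
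\be
\| \Phi \| \leq 2, \hspace{2em} \| \hat{u} \Phi \| \leq C \hbar, \hspace{2em} \la \Psi(v), \Phi \ra \rightarrow 1.
\label{seq}
\ee

Finally we apply the uncertainty principle. Along a subsequence $\la \Phi, \hat{f} \Phi \ra \rightarrow \int f\, d\nu$ for all $f$. The
limit is a positive functional bounded by $4 \sup |f|$, so $\nu$ is a finite positive measure. For every cut-off $\chi$ for $\cC$ we have
$\hat{\chi} \Psi(v) - \Psi(v) \rightarrow 0$, and (\ref{seq}) gives $\int \chi^2 d\nu \geq 1$. Hence $\nu(\cC) \geq 1$.

Take a point of $\cC$ and an index $j$ with $du_j \neq 0$ there. The displacements $(\delta x, \delta p)$ with both entries tangent to
$\cC$ form a symplectic subspace, which contains the tangent space of $\cC$ and is tangent to $\Sigma$. The hamiltonian vector field of
$u_j$ is non-zero and symplectically orthogonal to this subspace, so it is not tangent to $\cC$. Therefore there is a real function $y$,
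supported in one chart and vanishing on $\cC$, such that $\{ u_j, y \} \geq 0$ on $\cC$, with strict inequality at the chosen point.

Multiply $y$ by a smooth bump function of $\mathrm{dist}(\cdot, \cC)^2/\delta^2$, equal to one near zero, and call the result $y_{\delta}$.
Then $|y_{\delta}| \leq C \delta$ and $|d y_{\delta}| \leq C$, uniformly in $\delta$. Let $Y_{\delta}$ be its hermitean Weyl quantization in
the chart. By (\ref{seq}),
\be
\hbar^{-1} \left| \la \Phi, [\hat{u}_j, Y_{\delta}]\, \Phi \ra \right| \leq 2 \hbar^{-1}\, \| \hat{u}_j \Phi \|\, \| Y_{\delta} \Phi \|
 \leq C \delta + o(1).
\ee
The operator $i \hbar^{-1} [\hat{u}_j, Y_{\delta}]$ has principal symbol $\{ u_j, y_{\delta} \} \Pi_+ + u_j \{ \Pi_+, y_{\delta} \}$. The second
term is $O(\delta)$, because $u_j$ vanishes on $\cC$. Letting $\hbar \rightarrow 0$ at fixed $\delta$ we obtain
\be
\left| \int \{ u_j, y_{\delta} \}\, d\nu \right| \leq C \delta.
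\ee
As $\delta \rightarrow 0$ the integrand stays bounded; it tends to zero off $\cC$, and equals $\{ u_j, y \}$ on $\cC$. By dominated convergence
$\int_{\cC} \{ u_j, y \}\, d\nu = 0$. Thus every point of $\cC$ has a neighbourhood in $\cC$ of measure zero, and $\nu(\cC) = 0$. This is the
desired contradiction, and it proves that
\be
\cH_{\cC}^{\pm} = \{ 0 \} \hspace{2em} \mbox{unless $\cC$ is a local minimum.}
\label{empty}
\ee

\section{The spectrum of growth rates \label{s.result}}

Eqs.\ (\ref{rate}), (\ref{equiv}), (\ref{decomp}) and (\ref{empty}) together establish the following theorem.
\vspace{1ex}

\noindent
{\em Under the assumptions (A), (B) and (C), the space of normalizable solutions of eq.\ (\ref{dirac}) is the orthogonal sum}
\be
\cH = \cH_0 \oplus \bigoplus_{\cC\; \mathrm{local\; minimum}} \left( \cH_{\cC}^+ \oplus \cH_{\cC}^- \right),
\ee
{\em where the sum runs over the local minima with $V > 0$. As $v \rightarrow \infty$:}
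\begin{enumerate}
\item {\em Each $\cH_{\cC}^{\pm}$ is infinite-dimensional. In its states the fields concentrate on $\cC$, and $H$ converges in probability to
$\pm \sqrt{V(\cC)/3}$.}
\item {\em In the states of $\cH_0$ the distribution of $3 H^2 a^3$ converges to that of $\frac{3}{4} K_{\infty}^2$. This operator has discrete
spectrum, and $K_{\infty}$ is unitarily equivalent to the direct sum of the operators (\ref{model}). The resolvent of $2 H a^{3/2}$ converges in
norm on all of $\cH$, with error $O(a^{-3/2})$.}
\item {\em Every zero of $V$ at which the superpotential is smooth contributes precisely the levels $M = \sum_a n_a m_a$, $n_a = 0, 1, 2, ...$}
\end{enumerate}

If (\ref{growth}) holds as well, an initial state is specified by a normalized spinor $f$ of the massless theory. Its probability to end in a
given de Sitter sector or dust level is $\| \cP\, \Omega^{\dagger} f \|^2$, with $\cP$ the corresponding projection, and these probabilities add
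up to one. For a dust level, eq.\ (\ref{rate}) shows that the probability differs by $O(v^{-1/2})$, uniformly in $f$, from that of the
corresponding cluster of eigenvalues of $K(v)$ at finite volume. Read as a classical Friedmann equation, a level $M > 0$ describes the expansion
law $a^3 = \frac{3}{4} M t_c^2$ in cosmological time $t_c$.

\section{The massive $O(3)$ $\sigma$-model \label{s.o3}}

In this model $\cM$ is a sphere of radius $1/2g$ with respect to $G_{ab}$, and hence of radius $\ell = \sqrt{3/2}/2g$ in our metric. The
eigenvalues of $D$ are $\kappa/\ell$, with $\kappa = \pm 1, \pm 2, ...$ \cite{ch}. By (\ref{early}) the initial volume growth rates are
$\sqrt{6}\, g \kappa$. This is the formula of \cite{bvh}, except that half-integer values of $\kappa$ are listed there. They result from
integer azimuthal quantum numbers, whereas spinors which are regular at the poles are anti-periodic in the polar frame.

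The mass term proposed in \cite{bvh} is
\be
\bar{W} = \frac{m}{2g}\, \sin \theta, \hspace{2em} w = \frac{2m \ell}{3}\, \sin \frac{|x|}{\ell},
\ee
where $|x| = \ell \theta$ is the distance to the north pole. The set $Z$ consists of the two poles, and (A) and (B) hold. The only other critical
points form the equator, a circle of maxima with non-degenerate normal Hessian. By (\ref{empty}) it carries no states. Therefore
$\cH = \cH_0$ for all $m > 0$ and $g > 0$: every state ends as a superposition of dust universes.

At each pole $w_z = \omega |y|$ with $\omega = 2m/3$, and the levels are the eigenvalues of
\be
\frac{3}{4}\, K_z^2 = \frac{3}{4} \left( - \der_y^2 + \omega^2 y^2 \right) + \frac{m}{2}\, \varepsilon(y), \hspace{2em}
\varepsilon(y) = - i\, \frac{\Gamma \cdot y}{|y|}\, \beta.
\label{o3levels}
\ee
By scaling they are equal to $m$ times pure numbers, independent of $g$. The first term has eigenvalues $(n + 1) m$, $n = 0, 1, 2, ...$, and
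$\varepsilon^2 = 1$. The min-max principle shows that each level lies within $m/2$ of the corresponding oscillator level. In particular
\be
M \geq \frac{m}{2}.
\ee
Thus the growth is quantized and non-vanishing for arbitrary mass. However, the law $a \sim t_c^{1/3}$ of the massless model holds only at early
times, and is replaced by $a \sim t_c^{2/3}$.

The same bosonic potential is obtained from the smooth two-component superpotential
\be
\left( \bar{W}_1, \bar{W}_2 \right) = \frac{m}{2g}\, \sin \theta\, \left( \cos \phi, \sin \phi \right),
\ee
which can also be represented on 4-component spinors. Again $\cH = \cH_0$, and now (\ref{levels}) gives the levels in closed form:
\be
M = n m, \hspace{2em} n = 0, 1, 2, ...
\label{integer}
\ee
At each pole the multiplicity is 1 for $n = 0$ and $4n$ for $n \geq 1$. For this choice the zero-point energy cancels, and there are exactly two
independent states with $H^2 a^3 \rightarrow 0$. The existence of a minimal growth rate therefore depends on the superpotential, and not only on $V$.

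If we add a constant component $\sqrt{2 \Lambda}$ to either superpotential in its smooth form, i.e.\ to the two-component one or to
$\bar{W} = 0$, then $Z$ is empty. The theorem gives $H \rightarrow \pm \sqrt{\Lambda/3}$ in all states.

\section{The massive $O(2,1)$ $\sigma$-model \label{s.o21}}

On the hyperboloid the analogous mass terms are
\be
\bar{W} = \frac{m}{2g}\, \sinh \theta \hspace{2em} \mbox{or} \hspace{2em}
\left( \bar{W}_1, \bar{W}_2 \right) = \frac{m}{2g}\, \sinh \theta\, \left( \cos \phi, \sin \phi \right).
\ee
In both cases $|w|$ tends to infinity and $|dw| \leq C(1 + |w|)$. There is a single zero and no other critical point. Hence $\cH = \cH_0$ for all
$m > 0$ and $g > 0$. The operator $K_z$ does not depend on the curvature of $\cM$, so the levels are given by (\ref{o3levels}) and (\ref{integer})
respectively, exactly as for one pole of the sphere.

The condition (\ref{growth}) holds with $\sigma = 1/\ell$ provided $g^2 < 3/8$. In this range the initial growth rates have the continuous spectrum
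of the Dirac operator on the hyperbolic plane \cite{ch}, as in the massless model. The evolution from $v = 0$ to $v = \infty$ maps this continuum
unitarily onto the discrete set of dust states.

The flat case is included as well. For a single field with $\bar{W} = m \varphi$ on the real line, $\cH = \cH_0$ and the levels are $M = nm$.

\section{Conclusions \label{s.concl}}

We have classified the normalizable solutions of the Dirac equation of $D = 1$ supergravity cosmology by their behaviour at large volume. The
classification is complete and involves no expansion in the masses or couplings. A universe of this kind ends either in a de Sitter vacuum or as
dust with a quantized comoving energy, and the probability to remain on a maximum or saddle point of the potential is zero. The difference between
compact and non-compact scalar manifolds found in \cite{bvh} concerns the initial growth rates. Once the fields are massive, the final spectrum is
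discrete in both cases, and is fixed by the form of the superpotential near its zeros.

Our assumptions exclude spatial curvature, flat directions at $V = 0$, and non-confining potentials on non-compact manifolds. We have not computed
the transition probabilities in closed form, nor a rate of convergence in the de Sitter sectors. The relation of these models to $D = 4$
supergravity, raised in \cite{bvh}, also remains open.

\newpage

\begin{thebibliography}{99}

\bibitem{vh1995} J.W.\ van Holten, in: {\em From Field Theory to Quantum Groups}, eds.\ B.\ Jancewicz and J.\ Sobczyk (World Scientific, 1996), 173;
arXiv:hep-th/9510021
\bibitem{bvh} M.P.\ Bogers and J.W.\ van Holten, {\em Canonical $D = 1$ supergravity framework for FLRW cosmology}, JCAP 05 (2015), 039;
arXiv:1503.01929
\bibitem{vh2017} J.W.\ van Holten, {\em $D = 1$ supergravity and quantum cosmology}, arXiv:1707.08791
\bibitem{kreienbuehl} A.\ Kreienbuehl, {\em Singularity avoidance and time in quantum gravity}, arXiv:0901.4730
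\bibitem{wald} R.M.\ Wald, Phys.\ Rev.\ D28 (1983), 2118
\bibitem{turner} M.S.\ Turner, Phys.\ Rev.\ D28 (1983), 1243
\bibitem{kiefer} C.\ Kiefer, {\em Wave packets in minisuperspace}, Phys.\ Rev.\ D38 (1988), 1761
\bibitem{nst} J.\ Neuser, S.\ Schander and T.\ Thiemann, {\em Quantum cosmological backreactions II: purely homogeneous quantum cosmology},
arXiv:1906.08185
\bibitem{herbst} I.\ Herbst, Amer.\ J.\ Math.\ 113 (1991), 509
\bibitem{hs} I.\ Herbst and E.\ Skibsted, {\em Absence of quantum states corresponding to unstable classical channels},
Ann.\ Henri Poincar\'e 9 (2008), 509; arXiv:0710.0594
\bibitem{hmv} A.\ Hassell, R.\ Melrose and A.\ Vasy, {\em Microlocal propagation near radial points and scattering for symbolic potentials of order zero},
Anal.\ PDE 1 (2008), 127; arXiv:math/0502398
\bibitem{chernoff} P.R.\ Chernoff, J.\ Funct.\ Anal.\ 12 (1973), 401
\bibitem{rs} M.\ Reed and B.\ Simon, {\em Methods of Modern Mathematical Physics II} (Academic Press, 1975)
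\bibitem{kato} T.\ Kato, J.\ Phys.\ Soc.\ Japan 5 (1950), 435
\bibitem{witten} E.\ Witten, {\em Supersymmetry and Morse theory}, J.\ Diff.\ Geom.\ 17 (1982), 661
\bibitem{simon} B.\ Simon, Ann.\ Inst.\ H.\ Poincar\'e A38 (1983), 295
\bibitem{zworski} M.\ Zworski, {\em Semiclassical Analysis} (Amer.\ Math.\ Soc., 2012)
\bibitem{hormander} L.\ H\"ormander, {\em The Analysis of Linear Partial Differential Operators III} (Springer, 1985)
\bibitem{teufel} S.\ Teufel, {\em Adiabatic Perturbation Theory in Quantum Dynamics}, Lecture Notes in Math.\ 1821 (Springer, 2003)
\bibitem{hps} M.W.\ Hirsch, C.C.\ Pugh and M.\ Shub, {\em Invariant Manifolds}, Lecture Notes in Math.\ 583 (Springer, 1977)
\bibitem{nz} S.\ Nonnenmacher and M.\ Zworski, Acta Math.\ 203 (2009), 149
\bibitem{ch} R.\ Camporesi and A.\ Higuchi, J.\ Geom.\ Phys.\ 20 (1996), 1

\end{thebibliography}

\end{document}
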